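\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb,amsthm}

\newtheorem*{theoremJ}{Theorem J}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}

\title[Fej\'er means and Jackson--Stechkin constants]
{Fej\'er means of differences and constants in the
Jackson--Stechkin theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of Kryakin's theorem on the exponential decay
of the Jackson--Stechkin constants. The error of approximation is
written down explicitly as an integral of differences and of their
Fej\'er means, and is estimated by the triangle inequality.
A variant of the same formula gives the exact order of the constants
at the critical step $\pi/n$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Write $C(T)$ for the continuous $2\pi$--periodic functions, with the
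norm $\|f\|:=\max_x|f(x)|$. Put $e_j(x):=e^{ijx}$, and let $T_n$ be
the span of the $e_j$ with $|j|\le n$. The two quantities to be
compared are the best approximation and the modulus of smoothness,
$$
E_n(f):=\inf_{\tau\in T_n}\|f-\tau\|,\qquad
\omega_m(f,\delta):=\sup_{|t|\le\delta}\|\Delta_t^m f\|,
$$
where
$$
\Delta_t^m f(x):=\sum_{\nu=0}^m(-1)^{m-\nu}\binom m\nu
f\bigl(x+(\nu-m/2)t\bigr).
$$
They are related by the classical theorem of Jackson, Akhiezer and
Stechkin (see \cite{S} and \cite[p.~205]{DL}).

\begin{theoremJ}
For each $m\ge1$ there is a least constant $J_m<\infty$ such that
$$
E_n(f)\le J_m\,\omega_m\Bigl(f,\frac{2\pi}n\Bigr),\qquad
f\in C(T),\quad n\ge m.
$$
\end{theoremJ}

Kryakin \cite{K} discovered that $J_m$ decays exponentially. Our
purpose is to give a simple proof of his main theorem, which we state
with its original constants.

\begin{theorem}\label{t1}
Let $\alpha:=2^{-5/2}3^{1/2}\pi=0.96\ldots$ and $k\ge1$. Every
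$f\in C(T)$ satisfies
$$
E_n(f)\le\frac{2(k+1)^2}{\binom{2k}k}\,
\omega_{2k}\Bigl(f,\frac{2\pi}n\,\alpha\,(1+1/k)\Bigr),
\qquad n\ge2k.
$$
\end{theorem}

We obtain it from the following stronger inequality. Set
$$
\gamma_m:=\binom m{\lfloor m/2\rfloor}^{-1}\asymp\sqrt m\,2^{-m}.
$$

\begin{theorem}\label{t2}
For $f\in C(T)$, $m,n\ge1$ and $\beta>1$,
$$
E_{n-1}(f)\le\frac{\beta+1}{\beta-1}\,\gamma_m\,
\omega_m\Bigl(f,\frac{\beta\pi}n\Bigr).
$$
\end{theorem}

\begin{corollary}
$J_m\le3\gamma_m\le C\,2^{-m+(1/2)\log_2m}$.
\end{corollary}

The order $\gamma_m$ is due to Foucart, Kryakin and Shadrin
\cite{FKS}. They proved that $J_m\le5\gamma_m$, and that for
$n\ge2m$ no constant below $\frac m{m+1}\gamma_m$ is possible in
Theorem~\ref{t2} with $\beta\le2$. Further estimates were found by
Vinogradov and Zhuk \cite{VZ}. The shortest earlier route to
Theorem~\ref{t1} that we know goes through a result of Babenko and
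Kryakin \cite[\S9]{BK}; see also \cite{BKS}.

\begin{theoremB}
Theorem~\ref{t2} holds with the factor $\sec\frac\pi{2\beta}$ in
place of $\frac{\beta+1}{\beta-1}$.
\end{theoremB}

The factor in Theorem~B is the smaller of the two, so what is new in
Theorem~\ref{t2} is its proof. In \cite{K,FKS,BK} the difference is
averaged over its step with a fixed $B$--spline weight. This gives an
operator $I-U$, which then has to be inverted on high frequencies.
The inversion requires the Bohr--Favard inequality or its dual form,
a bound for the derivatives of the spline kernel of $U$, and a
contraction argument or a Neumann series. In \cite{K,FKS} an
estimate for Vall\'ee Poussin means is needed as well.

None of these steps occurs here. We let the weight depend on the
frequency, so that on high frequencies the average is
\emph{exactly} the identity and there is nothing to invert. The only
operator bound in the proof is that Fej\'er means do not increase
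the norm.

The same idea reaches the endpoint $\beta=1$, where the factors in
Theorem~\ref{t2} and Theorem~B become infinite. Our third theorem is
not needed for the first two.

\begin{theorem}\label{t3}
For $f\in C(T)$ and $m,n\ge1$,
$$
E_{n-1}(f)\le5\,\gamma_m\,\omega_m\Bigl(f,\frac\pi n\Bigr).
$$
\end{theorem}

At this step the factor in front of $\gamma_m$ was
$O(\sqrt m\log m)$ in \cite{FKS} and $O(\sqrt m)$ in \cite{BK}. Both
papers ask whether it is bounded, and we know of no earlier answer.
The conjecture of \cite{FKS} that the factor can be taken equal to
$1$ is not settled here.

Integrating a difference over its step is an old device, already
present in Stechkin's proof \cite{S}. From \cite{K} we take the idea
of dividing the difference by its central coefficient before
averaging; that paper credits the resulting operators to Ivanov and
Takev and traces them back to Beurling. Our weights rest on the
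familiar fact that a Steklov mean over a full period removes the
oscillating part of a periodic function. In Section~\ref{sec4} we
also use the Carlson--Beurling inequality, and we recall its proof.

\section{Difference operators and Fej\'er means}\label{sec2}

Both $E_{n-1}(f)$ and $\omega_m(f,\delta)$ are continuous functions
of $f\in C(T)$. Hence we may assume from now on that $f$ is a
trigonometric polynomial, of arbitrary degree. All operators below
act on such polynomials.

Fix $m$, put $k:=\lfloor m/2\rfloor$, and define
$$
D_tf(x):=\gamma_m\sum_{\nu=0}^m(-1)^{\nu-k}\binom m\nu
f\bigl(x+(\nu-k)t\bigr)=:\sum_l c_l\,f(x+lt).
$$
Up to sign, $D_tf$ is a translate of $\gamma_m\Delta_t^mf$, so
\begin{equation}\label{e1}
\|D_tf\|\le\gamma_m\,\omega_m(f,\delta),\qquad |t|\le\delta .
\end{equation}
The only thing we need to know about the coefficients is the value
of the central one:
\begin{equation}\label{e2}
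D_te_j=\Bigl(\sum_l c_l\,e^{iljt}\Bigr)e_j,\qquad c_0=1.
\end{equation}

For $u>0$ let $F_u$ be the Fej\'er mean of order $R=2\pi/u$, that is,
$$
F_ue_j:=\Bigl(1-\frac{|j|u}{2\pi}\Bigr)_+e_j,\qquad
y_+:=\max(y,0).
$$
Its kernel $R^{-1}\sum_j(R-|j|)_+e_j$ has mean value $1$. The kernel
is nonnegative, because the last sum equals $|e_1+\dots+e_R|^2$ for
integers $R\ge0$ and is affine in $R$ between consecutive integers.
Thus
\begin{equation}\label{e3}
\|F_ug\|\le\|g\|.
\end{equation}

\section{Proofs of Theorem \ref{t2} and Theorem \ref{t1}}\label{sec3}

Put $p:=2\pi/n$, $\delta:=\beta\pi/n$, $a:=-\delta$ and
$b:=\delta-p$. Then $b-a=(\beta-1)p>0$. Define
\begin{equation}\label{e4}
Af:=\frac1{b-a}\left(\int_a^bD_tf\,dt
+\int_0^pF_u\bigl(D_{b+u}f-D_{a+u}f\bigr)\,du\right).
\end{equation}
Every step that occurs here lies in $[a,b+p]=[-\delta,\delta]$.
By \eqref{e1} and \eqref{e3},
$$
\|Af\|\le\frac{b-a+2p}{b-a}\,\gamma_m\,\omega_m(f,\delta)
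=\frac{\beta+1}{\beta-1}\,\gamma_m\,\omega_m(f,\delta).
$$
It remains to check that $Ae_j=e_j$ for $|j|\ge n$. For then
$f-Af\in T_{n-1}$, and so $E_{n-1}(f)\le\|Af\|$.

Let $|j|\ge n$ and $q:=2\pi/|j|$. Then $q\le p$ and
$F_ue_j=(1-u/q)_+e_j$. By \eqref{e2}, the function $(b-a)Ae_j$ is
$e_j$ multiplied by
$$
\sum_lc_l\left(\int_a^be^{iljt}\,dt+
\bigl(e^{iljb}-e^{ilja}\bigr)
\int_0^q\Bigl(1-\frac uq\Bigr)e^{ilju}\,du\right).
$$
The term with $l=0$ equals $b-a$. Every other term is zero. Indeed,
for $l\ne0$ we have
$$
\int_a^be^{iljt}\,dt=\frac{e^{iljb}-e^{ilja}}{ilj},\qquad
\int_0^q\Bigl(1-\frac uq\Bigr)e^{ilju}\,du=-\frac1{ilj},
$$
where the second equality follows from one integration by parts and
$e^{iljq}=1$. Hence $Ae_j=e_j$, and Theorem~\ref{t2} follows. \qed

\medskip

For Theorem~\ref{t1}, take $m=2k$ and $\beta=3/2$:
$$
E_n(f)\le E_{n-1}(f)\le
\frac5{\binom{2k}k}\,\omega_{2k}\Bigl(f,\frac{3\pi}{2n}\Bigr).
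$$
Since $5<2(k+1)^2$ and $3/2<2\alpha(1+1/k)$, this gives
Theorem~\ref{t1}, even for all $n\ge1$. The choice $\beta=2$ gives
the Corollary. \qed

\medskip

\noindent{\it Remark.} Formula \eqref{e4} has a simple meaning. At
the frequency $j$, it averages $D_te_j$ with a trapezoidal weight in
$t$, namely the convolution of the uniform densities on $[a,b]$ and
on $[0,q]$. Since $q$ is a period of $t\mapsto D_te_j$, only the
central term of the difference survives. The sloping sides of the
trapezoid, regarded as functions of $j$, produce the Fej\'er
multipliers.

\section{Proof of Theorem \ref{t3}}\label{sec4}

For $\beta=1$ the interval $[a,b]$ shrinks to a point. We therefore
let its length depend on the frequency too, and use the widest
trapezoid that fits.

For $\xi>1$, convolve the uniform probability densities on
$[-1/\xi,1/\xi]$ and on $[-1+1/\xi,\,1-1/\xi]$. The result is
supported on $[-1,1]$. At a point $t$ with $|t|<1$ it equals
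$\frac12\mu_t(\xi)$, where
$$
\mu_t(\xi):=\min\left\{\xi,\ \frac\xi{\xi-1},\
\frac{(1-|t|)\,\xi^2}{2(\xi-1)}\right\}.
$$
Put $\mu_t(\xi):=1$ for $0\le\xi\le1$, and extend $\mu_t$ to an even
function of $\xi$. The Fourier transform of the first density
vanishes at the nonzero multiples of $\pi\xi$. So for integers $l$
and $|\xi|\ge1$ (the case $|\xi|=1$ being obvious),
\begin{equation}\label{e5}
\frac12\int_{-1}^1\mu_t(\xi)\,e^{i\pi l\xi t}\,dt=
\begin{cases}1,&l=0,\\ 0,&l\ne0.\end{cases}
\end{equation}
Define
$$
M_te_j:=\mu_t(j/n)\,e_j,\qquad
Bf:=\frac12\int_{-1}^1M_tD_{\pi t/n}f\,dt.
$$
By \eqref{e2} and \eqref{e5}, $Be_j=e_j$ for $|j|\ge n$. Hence
$E_{n-1}(f)\le\|Bf\|$. We shall prove that
\begin{equation}\label{e6}
\|M_tg\|\le\Bigl(1+\frac2{\sqrt{1-|t|}}\Bigr)\|g\|,\qquad |t|<1.
\end{equation}
The mean value of this factor over $(-1,1)$ is $5$, so
Theorem~\ref{t3} follows from \eqref{e1} and \eqref{e6}.

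Fix $t$, and put $\varepsilon:=1-|t|$,
$r:=\varepsilon/(2-\varepsilon)\le1$ and $v:=\mu_t-1$. The function
$v$ is even and continuous, vanishes on $[-1,1]$, and is given
beyond that interval by
$$
v(1+z)=\begin{cases}
z,&0\le z\le r,\\[2pt]
\frac\varepsilon2\,(z+2+z^{-1})-1,&r\le z\le1/r,\\[2pt]
z^{-1},&z\ge1/r.
\end{cases}
$$
Since $0\le\mu_t\le2$, we have $|v|\le1$. Using
$1/r+1=2/\varepsilon$, we obtain
$$
\int_0^\infty v^2\le\frac1r+r\le\frac2\varepsilon .
$$
Next,
$$
\int_r^{1/r}(1-z^{-2})^2\,dz=r-\frac1r+\frac{r^{-3}-r^3}3
\le\frac1{3r^3}\le\frac8{3\varepsilon^3},
$$
and therefore
$$
\int_0^\infty(v')^2
=r+\frac{\varepsilon^2}4\int_r^{1/r}(1-z^{-2})^2\,dz+\frac{r^3}3
\le\frac43+\frac2{3\varepsilon}\le\frac2\varepsilon .
$$

Now we apply the Carlson--Beurling argument. Let
$K\in L_2(\mathbb R)$ be the inverse Fourier transform of $v$.
The Cauchy--Schwarz inequality and Plancherel's theorem give
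$$
\Bigl(\int_{\mathbb R}|K|\Bigr)^2
\le\pi\int_{\mathbb R}(1+y^2)\,|K(y)|^2\,dy
=\frac12\int_{\mathbb R}\bigl(v^2+(v')^2\bigr)
\le\frac4\varepsilon .
$$
As $K$ is integrable and $v$ is continuous,
$v(\xi)=\int_{\mathbb R}K(y)e^{-i\xi y}\,dy$ for every $\xi$.
Consequently
$$
M_tg(x)=g(x)+\int_{\mathbb R}g(x-y/n)\,K(y)\,dy .
$$
This yields \eqref{e6}, and with it Theorem~\ref{t3}. \qed

\end{document}
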